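\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}

\title{Long cycles in regular graphs of given connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $k$-connected $d$-regular graph on $n$ vertices has a cycle of length at least $(1-o(1))\min\{n,kd\}$, where the error term tends to zero as $d\to\infty$, uniformly in $k$ and $n$. This bound is asymptotically tight. It gives an approximate form of a conjecture of Bollob\'as and H\"aggkvist from the 1970s for all connectivities, extending a theorem of K\"uhn, Lo, Osthus and Staden for dense graphs.
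\end{abstract}

\section{Introduction}\label{sec:intro}

One of the oldest questions in extremal graph theory asks how degrees and connectivity control the \emph{circumference} $c(G)$ of a graph $G$, the length of its longest cycle. In 1952, Dirac~\cite{dirac52} proved that $c(G)\geq \min\{n,2d\}$ for every $2$-connected $n$-vertex graph with minimum degree $d$. Unbalanced complete bipartite graphs show that higher connectivity alone does not improve this, but for regular graphs it does. Fan~\cite{fan} and Jung~\cite{jung} showed that $c(G)\geq\min\{n,3d\}$ if $G$ is $3$-connected and $d$-regular, and Jackson~\cite{jackson} showed that $2$-connected $d$-regular graphs on at most $3d$ vertices are Hamiltonian. We refer to~\cite{li} for a survey. Much of this work is directed at the following conjecture, made independently by Bollob\'as~\cite{bollobas} and H\"aggkvist (see~\cite{jackson}).

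\begin{conjecture}\label{conj:BH}
For $k\geq 2$, every $k$-connected $d$-regular graph on at most $(k+1)d$ vertices is Hamiltonian.
\end{conjecture}

K\"uhn, Lo, Osthus and Staden~\cite{klos2} confirmed the case $k=3$ for large graphs. For $k\geq 4$ the conjecture is false, as Jung~\cite{jung} and Jackson, Li and Zhu~\cite{jlz} found non-Hamiltonian $d$-regular graphs with $4d+1$ vertices and connectivity $d/2$. However, K\"uhn, Lo, Osthus and Staden~\cite{klos1} showed that it remains approximately true for each fixed $k$. More precisely, for fixed $k$, $r$ and $\alpha>0$, every large $k$-connected $d$-regular graph with $d\geq(1/r+\alpha)n$ has a cycle of length at least $\min\{k/(r-1),1-\alpha\}n$. The case $k=2$ had been conjectured by Bondy and proved exactly by Wei~\cite{wei}. The proof in~\cite{klos1} rests on a structure theorem for dense regular graphs, and its authors raised the possibility of extending that theorem to sparser graphs. Conjecture~\ref{conj:BH} allows $k$ to be as large as $d$, and hence $d$ to be as small as about $\sqrt n$. This leaves the following question.

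\begin{problem}\label{prob:main}
Does every $k$-connected $d$-regular graph on $n$ vertices have a cycle of length $(1-o(1))\min\{n,kd\}$ as $d\to\infty$, however $k\geq 2$ and $n$ depend on $d$?
\end{problem}

Two lines of recent work bear on this. Ma, Ning and Zhao~\cite{mnz} proved that if a longest cycle in a $k$-connected graph with minimum degree $d\geq 6k$ avoids a path with $k-1$ vertices, then its length is at least $k(d-k+2)$. The condition $d\geq 6k$ was removed in~\cite{localjung}. For regular graphs with $k=o(d)$, counting the edges outside the cycle then gives $c(G)\geq(1-o(1))\min\{n/2,kd\}$, but this argument does not yield almost spanning cycles. Secondly, almost spanning and spanning cycles have been found in sparse regular graphs under expansion or toughness-type conditions~\cite{bj,chs,lms,lt,mz}. These conditions can fail in Problem~\ref{prob:main}, where deleting $k$ vertices may leave $k$ or more large components.

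We answer Problem~\ref{prob:main} affirmatively, with a polynomially small error.

\begin{theorem}\label{thm:main}
Let $d$ be sufficiently large, $\eta=d^{-1/250}$ and $k\geq 2$. Every $k$-connected $d$-regular graph $G$ on $n$ vertices satisfies
\[
c(G)\geq (1-\eta)\min\{n,kd\}.
\]
Moreover, if $n\leq(1-\eta)(k+1)d$, then $c(G)\geq(1-\eta)n$.
\end{theorem}

The term $kd$ is asymptotically tight, by a version of a construction in~\cite{klos1}. Let $d$ be even, $k<d$, and $k\leq t\leq kd/(2\lceil k/2\rceil)$. Choose even numbers $a_1,\ldots,a_t\in[k,d]$ with sum $kd$. Take $t$ copies of $K_{d+1}$ and a set $X$ of $k$ new vertices. From the $i$th copy delete a matching with $a_i/2$ edges, and join each of its $a_i$ ends to one vertex of $X$. Do this so that every vertex of $X$ has degree $d$ and has a neighbour in every copy. The resulting graph is $d$-regular. After deleting fewer than $k$ vertices, each copy is still connected and attached to $X$, and some copy is untouched, so the graph is $k$-connected. It has $k+t(d+1)$ vertices, but a cycle meets at most $k$ copies and so has length at most $k(d+2)$.

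Theorem~\ref{thm:main} is a case of a more general result, in which $d$ is replaced by the order of a smallest subgraph of nearly the same average degree. This parameter is the \emph{crux} of Haslegrave, Hu, Kim, Liu, Luan and Wang~\cite{crux}, who showed that the circumference is at least a constant multiple of it. For nearly regular graphs, we show that connectivity $k$ gains a factor of $k$.

\begin{theorem}\label{thm:general}
Let $d$ be sufficiently large, $\eps=1/\lfloor d^{1/200}\rfloor$, $k\geq 2$ and $1\leq s\leq 2^{1/(2\eps)}$. Let $G$ be a $k$-connected $n$-vertex graph with maximum degree at most $d$ and average degree at least $(1-\eps^2)d$. Suppose that every subgraph of $G$ with average degree at least $(1-\eps)d$ has at least $s$ vertices. Then $c(G)\geq(1-25\eps)\tau$, where
\[
\tau=\min\Big\{1,\frac{k}{\lfloor n/s\rfloor}\Big\}\cdot n\geq\min\{n,ks\}.
\]
\end{theorem}

Theorem~\ref{thm:main} follows by taking $s=(1-\eps)d+1$. Indeed, $\eps=o(\eta)$, and $n\leq(1-\eta)(k+1)d$ implies $\lfloor n/s\rfloor\leq k$. A graph with average degree $a$ has at least $2a$ vertices if it is triangle-free, and more than $a(a-1)$ vertices if it is $C_4$-free. Taking $s=2(1-\eps)d$ and $s=(1-3\eps)d^2$ therefore gives the following.

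\begin{corollary}\label{cor:free}
In the setting of Theorem~\ref{thm:main}, $c(G)\geq(1-\eta)\min\{n,2kd\}$ if $G$ is triangle-free, and $c(G)\geq(1-\eta)\min\{n,kd^2\}$ if $G$ is $C_4$-free.
\end{corollary}

Up to a factor $1-o(1)$, Theorem~\ref{thm:general} also contains the circumference theorem of~\cite{klos1} quoted above, and the bipartite analogue proved there.

Our proof divides most of $G$ into expanding pieces, finds a cycle which visits about $k$ of them (or all of them), and then enlarges this cycle to cover almost all of each visited piece. The main difficulty is that, when $k$ is comparable to $d$, the paths connecting the pieces may themselves use up the pieces they cross. We overcome this by an uncrossing argument, which shows that only very few pieces need to be crossed often. Section~\ref{sec:prelim} contains a sketch of the proof and reduces it to two lemmas. These are proved in Sections~\ref{sec:connect} and~\ref{sec:cover}, and Section~\ref{sec:concluding} lists some remaining questions.

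\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}

All graphs are finite and simple, and disjoint means vertex-disjoint. A path may consist of a single vertex. We write $|H|$ and $e(H)$ for the numbers of vertices and edges of $H$, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$. The set $N(A)$ consists of all vertices with a neighbour in $A$, and may intersect $A$.

Throughout, $d$ is a sufficiently large integer, and
\[
\eps=1/\lfloor d^{1/200}\rfloor,\qquad \phi=\eps^4,\qquad M=2^{1/\eps},\qquad \ell=\eps^{-6},\qquad D=\eps^{11}d.
\]
Thus $\eps^{-200}\leq d\leq 2\eps^{-200}$, and $\eps$ is smaller than any absolute constant that we need. We have not tried to optimise the exponents.

\subsection{Proof sketch}\label{sec:sketch}

By repeatedly cutting along sparse edge cuts, we can cover almost all of $G$ by disjoint expanders whose average degree is close to $d$. We call them \emph{cores}. A core is flexible in two ways. It can link nearly $d$ pairs of vertices, up to a factor of $d^{o(1)}\eps^{O(1)}$, by short disjoint paths. After that, it can still link one more pair by a path through almost all of its vertices. We may therefore treat each core as a complete graph, provided that we use at most $D$ of its vertices. The plan is as follows.

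\begin{enumerate}[label=\roman*)]
\item Find the cores and add all missing edges inside each of them.
\item Build a cycle containing a marked edge in each of about $k$ cores, adding one core at a time by Menger's theorem.\label{step:grow}
\item Replace the unmarked edges inside cores by short paths, and the marked edges by long paths.
\end{enumerate}

Each addition in step~\ref{step:grow} uses up to four more vertices of every core, so this plan works as it stands only if $k$ is at most about $D/4$. For larger $k$, we interrupt step~\ref{step:grow} every $D/10$ additions and simplify the cycle. The marked edges divide it into at most $d$ arcs. If three arcs all meet the same two cores, then two of them do so in the same order, and these two can be respliced. Once this is no longer possible, at most $8d/D$ cores contain $D/2$ or more vertices of the cycle. In each of these few cores we replace the added edges by real paths, delete the vertices used, and cut what remains into new cores. A single charging argument bounds the edges lost in all of the cuts together.

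\subsection{Proof of Theorem~\ref{thm:general} from two lemmas}\label{sec:reduction}

\begin{definition}
A graph $H$ is an \textbf{$\alpha$-expander} if it has at most $2M$ vertices, has maximum degree at most $d$, and $e(S,V(H)\setminus S)\geq\alpha d|S|$ for every $S\subseteq V(H)$ with $|S|\leq|H|/2$. A \textbf{core} of a graph $G$ is a set $K\subseteq V(G)$ such that $G[K]$ is a $\phi$-expander with average degree at least $(1-\eps)d$.
\end{definition}

Every core has more than $(1-\eps)d$ vertices. Our first lemma gives a cycle which visits many cores while using little of any of them.

\begin{lemma}\label{lem:connect}
Let $G$ and $\tau$ be as in Theorem~\ref{thm:general}, and suppose that $c(G)<\tau$. Then there are disjoint cores $K_1,\ldots,K_j$, distinct vertices $x_i,y_i\in K_i$ for each $i$, and a cycle $C$ in $G+x_1y_1+\cdots+x_jy_j$, such that the following hold.
\begin{enumerate}[label=\emph{\textbf{A\arabic*}}]
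\item $C$ contains each of the edges $x_iy_i$.
\item $|V(C)\cap K_i|\leq\eps^5d$ for each $i$.
\item $|K_1|+\cdots+|K_j|\geq(1-3\eps)\tau$.
\end{enumerate}
\end{lemma}

The second lemma covers most of a core by a path with prescribed ends.

\begin{lemma}\label{lem:cover}
Let $K$ be a core of a graph $G$, let $U\subseteq K$ satisfy $|U|\leq\eps^5d$, and let $x,y\in K\setminus U$ be distinct. Then $G[K\setminus U]$ contains an $x,y$-path with at least $(1-20\eps)|K|$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $c(G)<\tau$, and apply Lemma~\ref{lem:connect}. For each $i$, \textbf{A2} allows us to apply Lemma~\ref{lem:cover} to $K_i$, $x_i$ and $y_i$ with $U=(V(C)\cap K_i)\setminus\{x_i,y_i\}$. Using \textbf{A1}, replace the edge $x_iy_i$ of $C$ by the resulting path. As the cores are disjoint, this produces a cycle in $G$. By \textbf{A3}, its length is at least $(1-20\eps)(1-3\eps)\tau\geq(1-25\eps)\tau$.
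\end{proof}

\subsection{Tools}\label{sec:tools}

We use Chernoff's bound in the form $\mathbb{P}(X\leq\E X/2)\leq e^{-\E X/8}$ for a binomial variable $X$. We also use that a bipartite graph with a fractional matching of weight $w$ has a matching of size at least $w$.

\subsubsection{Paths and cycles in expanders}

\begin{lemma}\label{lem:short}
Let $H$ be an $\alpha$-expander.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $U\subseteq V(H)$ and $|U|\leq\alpha d/2$, then $H-U$ is an $(\alpha/2)$-expander.
\item If $\alpha\geq\phi/4$, then any two vertices of $H$ are joined by a path with at most $\ell$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because a set $S$ disjoint from $U$ sends at most $|U||S|$ edges to $U$. For (b), a set $S$ with $|S|\leq|H|/2$ has at least $\alpha|S|$ neighbours outside $S$. Since $(1+\phi/4)^{8\eps^{-5}}\geq e^{1/\eps}>M$, every ball of radius $8\eps^{-5}$ contains more than half of the vertices. Any two such balls meet, and $16\eps^{-5}+1\leq\ell$.
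\end{proof}

\begin{theorem}[Krivelevich~\cite{kriv}]\label{thm:kriv}
Let $a\geq1$ and $t\geq2$ be integers, and let $H$ have more than $a$ vertices. If $|N(W)\setminus W|\geq t$ whenever $a/2\leq|W|\leq a$, then $c(H)\geq t+1$.
\end{theorem}

\subsubsection{Random walks}

The \emph{lazy walk} on a graph with maximum degree at most $d$ moves to each neighbour of the current vertex with probability $1/(2d)$, and otherwise stays put. Its transition matrix $P$ is symmetric with non-negative eigenvalues, and the uniform distribution is stationary. On an $m$-vertex $\alpha$-expander its bottleneck ratio is at least $\alpha/2$, so Cheeger's inequality (see~\cite{lp}) bounds its spectral gap below by $\alpha^2/8$. Hence, for all vertices $u,v$ and all $T\geq 0$,
\begin{equation}\label{eq:mix}
|P^T(u,v)-1/m|\leq\exp(-T\alpha^2/8).
\end{equation}

\section{Connecting the cores}\label{sec:connect}

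In this section we prove Lemma~\ref{lem:connect}. We fix $G$, $k$, $s$ and $\tau$ as in that lemma, and put $r=\lfloor n/s\rfloor$. As $G$ itself has average degree at least $(1-\eps)d$, we have $r\geq1$. Also $k\leq d$ and $n<(r+1)s\leq 2rs$, so
\begin{equation}\label{eq:circ}
c(G)<\tau\leq 2ks\leq 2d\sqrt M\leq\phi M/2.
\end{equation}

\subsection{Finding the cores}\label{sec:partition}

We use a standard expander decomposition, but allow vertices to be deleted between the cuts. Given $V\subseteq V(G)$, call a set $S\subseteq V$ \emph{sparse in $V$} if
\[
1\leq|S|\leq\min\{M,|V|/2\}\qquad\text{and}\qquad e(S,V\setminus S)<\phi d|S|.
\]
We maintain a set $Z$ of deleted vertices and a partition of $V(G)\setminus Z$, starting with $Z=\emptyset$ and the single part $V(G)$. Two operations are allowed. We may move vertices from a part into $Z$, or we may \emph{split} a part $V$ into $S$ and $V\setminus S$, where $S$ is sparse in $V$. To \emph{refine} the partition is to split parts until no part contains a sparse set.

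\begin{lemma}\label{lem:partition}
Suppose that, after any sequence of these operations, $|Z|\leq\eps^3n$ and no part contains a sparse set. Then the parts which are cores cover at least $(1-2\eps)n$ vertices.
\end{lemma}
\begin{proof}
If a part $V$ had at least $2M$ vertices, then every $W\subseteq V$ with $M/2\leq|W|\leq M$ would have at least $\phi M/2$ neighbours in $V\setminus W$. By Theorem~\ref{thm:kriv}, this would contradict~\eqref{eq:circ}. So every part has fewer than $2M$ vertices, and hence induces a $\phi$-expander.

At each split, charge $\phi d$ to every vertex of the sparse set $S$. This pays for the edges cut. After a vertex is first charged, its part has size at most $M$, and each later charge at least halves the size of its part. As parts never grow, each vertex is charged at most $1+\log_2M\leq2/\eps$ times. Thus at most $2\eps^3dn+d|Z|\leq3\eps^3dn$ edges of $G$ do not lie inside a part.

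Let $d'(v)$ be the degree of $v$ within its part, with $d'(v)=0$ for $v\in Z$. Then
\[
\sum_{v\in V(G)}(d-d'(v))\leq\eps^2dn+6\eps^3dn\leq2\eps^2dn.
\]
All the terms are non-negative. A part $V$ which is not a core contributes more than $\eps d|V|$ to the sum, and $Z$ contributes $d|Z|$. Together, these sets therefore have at most $2\eps n$ vertices.
\end{proof}

\subsection{Skeletons}\label{sec:skeletons}

Let $\cK$ be a family of disjoint cores, and let $G_\cK$ be obtained from $G$ by adding all missing edges inside each $K\in\cK$. An edge of $G_\cK$ is \emph{inner} if both of its ends lie in the same member of $\cK$, and \emph{outer} otherwise. All outer edges belong to $G$.

\begin{definition}
A \textbf{skeleton} is a cycle $C$ in $G_\cK$ together with a non-empty set of \textbf{marked} inner edges of $C$, at most one in each member of $\cK$. A core is marked if it contains a marked edge. The \textbf{arcs} of $C$ are the paths left when the marked edges are removed. The \textbf{load} of $K\in\cK$ is $|V(C)\cap K|$.
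\end{definition}

A skeleton with $j$ marked edges has $j$ arcs, and these partition its vertices. We need three operations on skeletons. The first adapts Dirac's proof that any $k$ vertices of a $k$-connected graph lie on a cycle~\cite{dirac60}.

\begin{lemma}\label{lem:extend}
Let $C$ be a skeleton with $j$ marked edges, and let $K\in\cK$ be unmarked. If $j<\min\{k,|K|\}$, then there is a skeleton whose marked edges are those of $C$ and one edge in $K$, and in which each load exceeds the corresponding load of $C$ by at most $4$.
\end{lemma}
\begin{proof}
The marked edges are disjoint, so $|C|\geq2j\geq j+1$. By Menger's theorem, $G$ contains $j+1$ disjoint paths from $K$ to $V(C)$, each meeting $V(C)$ only in its last vertex. Two of them, $P_1$ and $P_2$, end on the same arc. Let their first vertices be $x,y\in K$.

Replace each $P_i$ by a shortest path in $G_\cK[V(P_i)]$ with the same ends. The new path is induced in $G_\cK$, so it has at most two vertices in each member of $\cK$. Now replace the subpath of the arc between the last vertices of $P_1$ and $P_2$ by the path formed by $P_1$, $xy$ and $P_2$. This gives a cycle containing all the marked edges, and we mark $xy$ as well.
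\end{proof}

The second operation is the uncrossing step described in Section~\ref{sec:sketch}.

\begin{lemma}\label{lem:uncross}
Let $C$ be a skeleton with $j$ marked edges, where $2\leq j\leq d$. Then there is a skeleton $C'$ with the same marked edges and with $V(C')\subseteq V(C)$, in which at most $8\eps^{-11}$ cores have load at least $D/2$.
\end{lemma}
\begin{proof}
Give each inner edge cost $1$ and each outer edge cost $2$. Let $C'$ have minimum cost among the cycles in $G_\cK[V(C)]$ containing all the marked edges. We claim that the following hold.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item Each arc of $C'$ has at most two vertices in each member of $\cK$.
\item For any distinct $K,K'\in\cK$, at most two arcs of $C'$ meet both $K$ and $K'$.
\end{enumerate}

If an arc had three vertices in one core, we could replace its subpath between the first and last of them by an inner edge. This would lower the cost, so \textbf{B1} holds.

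Suppose that three arcs meet both $K$ and $K'$. Orient $C'$, and on each of these arcs choose one vertex in $K$ and one in $K'$. On two of the arcs, the chosen vertices appear in the same order. Thus, exchanging $K$ and $K'$ if necessary, there are $u,u'\in K$ and $v,v'\in K'$ such that $u$ precedes $v$ on one arc, and $u'$ precedes $v'$ on another. Remove the edges and internal vertices of the subpaths of these arcs from $u$ to $v$ and from $u'$ to $v'$. Two disjoint paths remain, one from $v$ to $u'$ and one from $v'$ to $u$. Each contains a marked edge, and together they contain all the marked edges. Adding the inner edges $uu'$ and $vv'$ joins them into a single cycle. Each removed subpath runs between different cores, and so contains an outer edge. The cost has therefore fallen by at least $2$, a contradiction. This proves \textbf{B2}.

By \textbf{B1}, a core with load at least $D/2$ meets at least $D/4$ arcs. If there are $h$ such cores for some $h\leq D/8$, then \textbf{B2} and inclusion--exclusion give
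\[
d\geq j\geq h\cdot\frac D4-2\binom h2\geq\frac{hD}8.
\]
Hence $h\leq8d/D=8\eps^{-11}$. Since $8\eps^{-11}+1\leq D/8$, there cannot be $8\eps^{-11}+1$ such cores.
\end{proof}

The third operation replaces inner edges by paths of $G$.

\begin{lemma}\label{lem:realise}
Let $C$ be a cycle in $G_\cK$ with at most $D$ vertices in $K\in\cK$. Then any set of edges of $C$ inside $K$ can be replaced by paths in $G[K]$ so that the result is a cycle with at most $\eps^5d$ vertices in $K$.
\end{lemma}
\begin{proof}
There are at most $D$ edges to replace. We treat them one at a time, using paths with at most $\ell$ vertices, so that the cycle always has at most $D\ell=\eps^5d\leq\phi d/2$ vertices in $K$. To replace $uv$, let $U$ consist of the vertices of the current cycle in $K\setminus\{u,v\}$. By Lemma~\ref{lem:short}, $G[K\setminus U]$ contains a $u,v$-path with at most $\ell$ vertices.
\end{proof}

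\subsection{Proof of Lemma~\ref{lem:connect}}\label{sec:proofconnect}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Let $k'=\min\{k,\lfloor(1-\eps)d\rfloor\}$ and $b=\lfloor D/10\rfloor$. Then $k'\geq(1-2\eps)k$, and every core has at least $k'$ vertices.

Refine the partition $\{V(G)\}$. From now on, $\cK$ denotes the family of current parts which are cores. By Lemma~\ref{lem:partition}, it is initially non-empty. Let $C$ be a triangle of $G_\cK$ inside a largest core, and mark one of its edges. We write $j$ for the current number of marked edges.

We proceed in rounds. At the start of each round every load will be less than $D/2$, as it is initially. A round has three stages.
\begin{enumerate}[label=\textbf{C\arabic*}]
\item Repeat the following $b$ times. If $j=k'$, or if every member of $\cK$ is marked, stop the whole procedure. Otherwise, apply Lemma~\ref{lem:extend} to a largest unmarked member of $\cK$.
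\item Apply Lemma~\ref{lem:uncross}, and call a core \emph{heavy} if its load is now at least $D/2$.
\item For each heavy core $K$, unmark its marked edge if it has one. Use Lemma~\ref{lem:realise} to replace all edges of $C$ inside $K$ by paths of $G[K]$, and move $V(C)\cap K$ into $Z$. Then refine the partition and update $\cK$.
\end{enumerate}

During \textbf{C1}, every load stays below $D/2+4b\leq D$, and \textbf{C2} does not increase any load. So Lemma~\ref{lem:realise} does apply in \textbf{C3}. That stage changes only the parts which were heavy cores, since the other parts contain no sparse sets. Any new core lies inside a former heavy core and is disjoint from $C$. All edges of $C$ inside former heavy cores now belong to $G$. Finally, at most $8\eps^{-11}\leq b/2$ marks are lost, while \textbf{C1} gained $b$. Hence, after \textbf{C3}, $C$ is a skeleton for the new family $\cK$, and every load is less than $D/2$.

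Each completed round increases $j$ by at least $b/2$, and $j\leq k'\leq d$ throughout. So the procedure stops, after at most $2d/b\leq22\eps^{-11}$ completed rounds. At that point,
\[
|Z|\leq22\eps^{-11}\cdot8\eps^{-11}\cdot\eps^5d\leq\eps^{-18}d.
\]
If $Z\neq\emptyset$, then a round was completed, so $G$ contains $b$ disjoint cores and $n\geq bd/2\geq\eps^{11}d^2/22$. In this case $|Z|\leq22\eps^{-29}n/d\leq\eps^3n$. Thus Lemma~\ref{lem:partition} applies in either case, and the final family $\cK$ covers at least $(1-2\eps)n$ vertices.

Let $K_1,\ldots,K_j$ be the marked cores at the end, with marked edges $x_iy_i$. All loads are at most $D$, so we may use Lemma~\ref{lem:realise} in every member of $\cK$ to replace the unmarked inner edges by paths of $G$. The resulting cycle lies in $G+x_1y_1+\cdots+x_jy_j$ and satisfies \textbf{A1} and \textbf{A2}.

It remains to check \textbf{A3}. This is immediate if every member of $\cK$ is marked, so suppose that $j=k'<|\cK|$. Every core has at least $s$ vertices, so any family of disjoint cores has at most $r$ members. If $r\geq1/\eps$, then
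\[
\sum_{i=1}^j|K_i|\geq k's\geq(1-2\eps)\frac{kn}{r+1}\geq(1-3\eps)\frac{kn}r\geq(1-3\eps)\tau.
\]
If $r<1/\eps$, then $r<b$, so the procedure stopped during the first round and $\cK$ never changed. Also $k'<r<\lfloor(1-\eps)d\rfloor$, so $k'=k$. The marked cores are then the $k$ largest of at most $r$ cores. They contain at least $(k/r)(1-2\eps)n\geq(1-2\eps)\tau$ vertices, as required.
\end{proof}

\section{Covering a core}\label{sec:cover}

In this section we prove Lemma~\ref{lem:cover}. Closely related results on almost spanning cycles in nearly regular expanders appear in~\cite{chs,lms,lt}. We need a version with prescribed ends and with control only of the average and maximum degrees, and we prove it directly. We reserve short connecting paths in Section~\ref{sec:links}, cover most of the other vertices by longer paths in Section~\ref{sec:paths}, and join these up in Section~\ref{sec:proofcover}.

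\subsection{Reserving connecting paths}\label{sec:links}

We obtain the connecting paths from random walks, as is common for routing in expanders (see, for example,~\cite{bfu,bj}).

\begin{lemma}\label{lem:links}
Let $H$ be a $(\phi/2)$-expander with $m\geq d/2$ vertices. Then $H$ contains a family of disjoint oriented paths, with at most $\eps m$ vertices in total, which has the following property. For any $A,B\subseteq V(H)$ with $|A|,|B|\geq\eps^3m$, at least $\eps^{54}m$ of the paths start in $N(A)$ and end in $N(B)$.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the family of sets $S\subseteq V(H)$ with $|S|\leq3m/d$ and $|N(S)|\geq\eps^8m$. Note that $|\mathcal S|\leq(ed/3)^{3m/d}\leq d^{3m/d}$.

We first show that every set $A$ with $|A|\geq\eps^3m$ contains a member of $\mathcal S$. Start with $S=\emptyset$. While $|N(S)|<\eps^8m$, some $a\in A$ has at most $\eps^8md/|A|\leq\eps^5d$ neighbours in $N(S)$. As $H$ has minimum degree at least $\eps^4d/2$, adding $a$ to $S$ increases $|N(S)|$ by at least $\eps^4d/4$. This process ends after at most $4\eps^4m/d+1\leq3m/d$ steps. It therefore suffices to prove the required property for $A,B\in\mathcal S$.

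Let $T=\eps^{-10}$ and $R=\lceil\eps^{37}m\rceil\leq2\eps^{37}m$. Take $R$ independent lazy walks with $T$ steps, each starting at a uniformly random vertex. By~\eqref{eq:mix} and $m\leq2M$,
\[
P^T(u,v)\geq\frac1m-\exp(-\eps^{-2}/32)\geq\frac1{2m}
\]
for all $u$ and $v$. So, for $A,B\in\mathcal S$, each walk starts in $N(A)$ and ends in $N(B)$ with probability at least $\eps^{16}/2$. By Chernoff's bound, the probability that some pair $A,B\in\mathcal S$ has fewer than $\eps^{16}R/4$ such walks is at most
\[
d^{6m/d}\exp(-\eps^{16}R/16)\leq\exp(6\eps^{199}m-\eps^{53}m/16)<1/4.
\]

Each vertex of each walk is uniformly distributed. Hence the expected number of walks that meet another walk is at most $R^2(T+1)^2/m\leq8\eps^{17}R$. With probability at least $1/2$, there are at most $16\eps^{17}R\leq\eps^{16}R/8$ of them.

Fix an outcome in which both of these bounds hold, and discard the walks that meet another walk. Replace each remaining walk by a path within it that has the same start and end. These paths are disjoint, and have at most $R(T+1)\leq\eps m$ vertices in total. For every $A,B\in\mathcal S$, at least $\eps^{16}R/8\geq\eps^{54}m$ of them start in $N(A)$ and end in $N(B)$.
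\end{proof}

\subsection{Paths from matchings}\label{sec:paths}

We next divide the vertices randomly into layers and combine matchings between consecutive layers. This technique was used for linear arboricity by Ferber, Fox and Jain~\cite{ffj}. Montgomery, M\"uyesser, Pokrovskiy and Sudakov~\cite{mmps} combined it with joining the resulting paths through a small reserved set, as we shall do. To handle irregular degrees, we keep each vertex with probability proportional to its degree. A related random deletion is used by Chakraborti, Janzer, Methuku and Montgomery~\cite{cjmm}.

\begin{lemma}\label{lem:paths}
Let $H$ be an $m$-vertex graph with maximum degree at most $d$ and average degree at least $(1-4\eps)d$, and let $L=\eps^{-55}$. Then $H$ contains disjoint paths, each with exactly $L$ vertices, which cover at least $(1-9\eps)m$ vertices.
\end{lemma}
\begin{proof}
Delete vertices of degree less than $d/4$, one at a time, for as long as possible. Let $F$ be the remaining graph, and suppose that $p$ vertices were deleted. Then $(1-4\eps)dm/2\leq d(m-p)/2+pd/4$, so $p\leq8\eps m$. It follows that $2e(F)\geq(1-8\eps)dm$.

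Let $d(v)\in[d/4,d]$ be the degree of $v$ in $F$. Choose disjoint sets $V_1,\ldots,V_L$ by placing each $v\in V(F)$, independently, into each $V_i$ with probability $d(v)/(dL)$, and into none of them otherwise. Then
\begin{equation}\label{eq:kept}
\E|V_1\cup\cdots\cup V_L|=2e(F)/d\geq(1-8\eps)m.
\end{equation}

Give each edge $uv$ of $F$ the weight $w(uv)=dL/(d(u)d(v))\leq16L/d$. Let $W_i(v)$ be the total weight of the edges from $v$ to $V_i$. This variable is independent of the placement of $v$, and
\[
\E W_i(v)=\sum_{u\in N_F(v)}\frac{d(u)}{dL}\cdot\frac{dL}{d(u)d(v)}=1.
\]
It is a sum of independent terms in $[0,16L/d]$, so its variance is at most $16L/d$. Therefore $\E|W_i(v)-1|\leq4\sqrt{L/d}$. For $1\leq i<L$, put
\[
Y_i=\sum_{v\in V_i}|W_{i+1}(v)-1|+\sum_{v\in V_{i+1}}|W_i(v)-1|,
\]
so that $\E Y_i\leq8(m/L)\sqrt{L/d}$.

The edges between $V_i$ and $V_{i+1}$ have total weight at least $(|V_i|+|V_{i+1}|-Y_i)/2$. By lowering their weights by at most $Y_i$ in total, we can make the weight at every vertex at most $1$. This gives a fractional matching, and hence a matching $\mathcal M_i$ between $V_i$ and $V_{i+1}$ which leaves at most $3Y_i$ vertices of $V_i\cup V_{i+1}$ uncovered.

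Consider the graph on $V_1\cup\cdots\cup V_L$ formed by these matchings. Each component is a path with at most one vertex in each $V_i$. A component with fewer than $L$ vertices contains, for some $i$, a vertex of $V_i\cup V_{i+1}$ not covered by $\mathcal M_i$. The expected number of vertices in such components is thus at most
\[
3L\sum_{i<L}\E Y_i\leq24L^{3/2}d^{-1/2}m\leq\eps m.
\]
Together with~\eqref{eq:kept}, this shows that the components with $L$ vertices cover at least $(1-9\eps)m$ vertices in some outcome.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}\label{sec:proofcover}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $H=G[K\setminus U]$ and $m=|H|$. As $|U|\leq\eps|K|/2$, we have $m\geq(1-\eps)|K|\geq d/2$, and $H$ has average degree at least $(1-2\eps)d$. By Lemma~\ref{lem:short}(a), $H$ is a $(\phi/2)$-expander.

Take the paths given by Lemma~\ref{lem:links}, and call them \emph{links}. A link \emph{joins $A$ to $B$} if it starts in $N(A)$ and ends in $N(B)$. We will use at most $m/L+1$ links, and will need to avoid at most $2\ell$ others, where $L=\eps^{-55}$. Since
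\begin{equation}\label{eq:spare}
m/L+1+2\ell<\eps^{54}m,
\end{equation}
there will always be an available link joining any two sets of size at least $\eps^3m$.

Deleting the vertices of the links leaves a graph with at least $(1-\eps)m$ vertices and average degree at least $(1-4\eps)d$. By Lemma~\ref{lem:paths}, it contains disjoint $L$-vertex paths $P_1,\ldots,P_t$ with $(1-10\eps)m\leq tL\leq m$. Orient each $P_i$. Call its first $\eps L$ vertices its \emph{head}, and its last $\eps L$ vertices its \emph{tail}.

We join most of these paths using the depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov~\cite{bks}. Each $P_i$ is either unvisited, on a stack, or finished, and initially all are unvisited. If the stack is empty, we move an unvisited path onto it. Otherwise, let $P$ be the top path. If an unused link joins the tail of $P$ to the head of an unvisited path $P'$, we declare this link used and put $P'$ on the stack. If there is no such link, we remove $P$ from the stack and declare it finished.

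Each step lowers the number of unvisited paths minus the number of finished paths by one. Stop when these two numbers are equal, say to $f$. At most $t\leq m/L$ links have been used, and no unused link joins the tail of a finished path to the head of an unvisited path. If $f\geq\eps t$, then these tails together have at least $\eps^2tL\geq\eps^3m$ vertices, as do these heads. This contradicts~\eqref{eq:spare}. So the stack holds at least $(1-2\eps)t$ paths.

Consecutive paths on the stack are joined, tail to head, by distinct links. Discarding vertices only from heads and tails, we obtain a single path with at least $(1-2\eps)^2tL\geq(1-14\eps)m$ vertices. It is disjoint from the unused links. Take one more link, joining the last $\lceil\eps m\rceil$ vertices of this path to its first $\lceil\eps m\rceil$ vertices. This gives a cycle $Q$ with $|Q|\geq(1-16\eps)m$.

It remains to attach $x$ and $y$. Choose distinct $u_0,v_0\in V(Q)\setminus\{x,y\}$. By Lemma~\ref{lem:short}, $H$ contains an $x,u_0$-path avoiding $y$ and $v_0$, and then a $y,v_0$-path avoiding the first path, each with at most $\ell$ vertices. Cut each of them off at its first vertex on $Q$. We get disjoint paths $R_x$ from $x$ to some $u\in V(Q)$, and $R_y$ from $y$ to some $v\in V(Q)$. Together they meet at most $2\ell$ links.

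If one of the two $u,v$-paths in $Q$ has fewer than $\lceil\eps m\rceil$ internal vertices, combine the other with $R_x$ and $R_y$. Otherwise, orient $Q$. Let $A$ consist of the $\lceil\eps m\rceil$ vertices following $v$, and $B$ of the $\lceil\eps m\rceil$ vertices following $u$. By~\eqref{eq:spare}, some unused link which avoids $R_x$ and $R_y$ starts at a neighbour of some $a\in A$ and ends at a neighbour of some $b\in B$. Follow $R_x$ from $x$ to $u$, go backwards along $Q$ to $a$, take the link to $b$, go forwards along $Q$ to $v$, and follow $R_y$ to $y$.

In both cases we obtain an $x,y$-path in $H$ which misses at most $2\eps m$ vertices of $Q$. It has at least $(1-18\eps)m\geq(1-20\eps)|K|$ vertices, as required.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have shown that the counterexamples to Conjecture~\ref{conj:BH} are close to Hamiltonian for every connectivity, provided that $n\leq(1-o(1))(k+1)d$. The examples of~\cite{jung,jlz} show that some error term is necessary in Theorem~\ref{thm:main}, but ours is surely far from optimal. It would be interesting to know whether $c(G)\geq\min\{n,kd\}-O(k)$ always holds. Our method cannot give this, as it discards all the vertices outside the cores.

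Theorem~\ref{thm:main} holds for every $n$, while the construction in Section~\ref{sec:intro} has at most about $d^2$ vertices. In larger graphs one expects a cycle to visit more than $k$ cores, which Lemma~\ref{lem:extend} cannot provide. The first case to consider is $d^2\leq n\leq kd^2$ with $k\to\infty$. Must a $k$-connected $d$-regular graph in this range have a cycle of length $(1-o(1))kn/d$?

\begin{thebibliography}{99}
\bibitem{bks} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov. The size Ramsey number of a directed path. \emph{J. Combin. Theory Ser. B}, 102:743--755, 2012.
\bibitem{bollobas} B.~Bollob\'as. \emph{Extremal Graph Theory}. Academic Press, 1978.
\bibitem{bj} D.~Brada\v{c} and O.~Janzer. Hamiltonicity of regular sublinear expanders. arXiv:2605.15043.
\bibitem{bfu} A.~Broder, A.~Frieze and E.~Upfal. Existence and construction of edge-disjoint paths on expander graphs. \emph{SIAM J. Comput.}, 23:976--989, 1994.
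\bibitem{cjmm} D.~Chakraborti, O.~Janzer, A.~Methuku and R.~Montgomery. Edge-disjoint cycles with the same vertex set. arXiv:2404.07190.
\bibitem{chs} M.~Christoph, Z.~Hunter and B.~Sudakov. Thinning and sprinkling: from robust sampling to almost Hamiltonicity. arXiv:2609.30165.
\bibitem{dirac52} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc.}, 2:69--81, 1952.
\bibitem{dirac60} G.~A. Dirac. In abstrakten Graphen vorhandene vollst\"andige 4-Graphen und ihre Unterteilungen. \emph{Math. Nachr.}, 22:61--85, 1960.
\bibitem{fan} G.~Fan. Longest cycles in regular graphs. \emph{J. Combin. Theory Ser. B}, 39:325--345, 1985.
\bibitem{ffj} A.~Ferber, J.~Fox and V.~Jain. Towards the linear arboricity conjecture. \emph{J. Combin. Theory Ser. B}, 142:56--79, 2020.
\bibitem{crux} J.~Haslegrave, J.~Hu, J.~Kim, H.~Liu, B.~Luan and G.~Wang. Crux and long cycles in graphs. \emph{SIAM J. Discrete Math.}, 36:2942--2958, 2022.
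\bibitem{jackson} B.~Jackson. Hamilton cycles in regular 2-connected graphs. \emph{J. Combin. Theory Ser. B}, 29:27--46, 1980.
\bibitem{jlz} B.~Jackson, H.~Li and Y.~Zhu. Dominating cycles in regular 3-connected graphs. \emph{Discrete Math.}, 102:163--176, 1992.
\bibitem{jung} H.~A. Jung. Longest circuits in 3-connected graphs. In \emph{Finite and Infinite Sets}, Colloq. Math. Soc. J\'anos Bolyai 37, pages 403--438, 1984.
\bibitem{kriv} M.~Krivelevich. Long cycles in locally expanding graphs, with applications. \emph{Combinatorica}, 39:135--151, 2019.
\bibitem{klos1} D.~K\"uhn, A.~Lo, D.~Osthus and K.~Staden. The robust component structure of dense regular graphs and applications. \emph{Proc. London Math. Soc.}, 110:19--56, 2015.
\bibitem{klos2} D.~K\"uhn, A.~Lo, D.~Osthus and K.~Staden. Solution to a problem of Bollob\'as and H\"aggkvist on Hamilton cycles in regular graphs. \emph{J. Combin. Theory Ser. B}, 121:85--145, 2016.
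\bibitem{lms} S.~Letzter, A.~Methuku and B.~Sudakov. Nearly Hamilton cycles in sublinear expanders, and applications. arXiv:2503.07147.
\bibitem{lp} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. Second edition, American Mathematical Society, 2017.
\bibitem{lt} C.~Li and Y.~Tang. Hamiltonicity of regular vertex expanders at every density. arXiv:2608.26718.
\bibitem{li} H.~Li. Generalizations of Dirac's theorem in Hamiltonian graph theory---a survey. \emph{Discrete Math.}, 313:2034--2053, 2013.
\bibitem{localjung} Longest cycles and equality in the local Jung bound. Preprint, arXiv:2612.41053.
\bibitem{mnz} J.~Ma, B.~Ning and Z.~Zhao. Longest cycles and Dirac-type results in highly connected graphs. arXiv:2606.03696.
\bibitem{mz} J.~Ma and Z.~Zhao. Linear circumference in vertex-transitive graphs. arXiv:2610.02053.
\bibitem{mmps} R.~Montgomery, A.~M\"uyesser, A.~Pokrovskiy and B.~Sudakov. Approximate path decompositions of regular graphs. arXiv:2406.02514.
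\bibitem{wei} B.~Wei. On the circumferences of regular 2-connected graphs. \emph{J. Combin. Theory Ser. B}, 75:88--99, 1999.
\end{thebibliography}

\end{document}
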